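# Model-Complete Cores and Interpretability: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A countable $\omega$-categorical structure is a model-complete core if its automorphisms are dense in its endomorphisms. Every countable $\omega$-categorical structure is homomorphically equivalent to such a core. Bodirsky, Bodor and Marimon proved that passing to the core can destroy interpretability in $(\mathbb Q;=)$, and that passing to the model companion can destroy interpretability in $(\mathbb Q;<)$. We give a short elementary proof of this theorem. The first part comes down to one transposition acting on a 4-cycle. The second compares exponential with doubly exponential growth. We also recover their further non-interpretability results, their theorem on trace definability, and their chain of inclusions.

## 1. Introduction

A theory is *model-complete* if, modulo the theory, each formula has an existential equivalent. It is a *model-complete core theory* if the equivalent can be chosen existential positive. Every countable $\omega$-categorical structure is bi-embeddable with a model-complete one, its *model companion*, and homomorphically equivalent to a *model-complete core* [Bod07, BHM12].

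Homomorphically equivalent structures have the same constraint satisfaction problem. When classifying these problems over a class of structures, one therefore wants the class to contain the cores of its members. Bodirsky and Bodor [BB21, Section 10] asked whether this holds for the structures interpretable in equality. Bodirsky, Bodor and Marimon [BBM25] showed that it does not. They also showed that the structures interpretable in $(\mathbb Q;<)$ are not even closed under model companions.

### Contributions

We give a simpler proof of this non-closure theorem (Theorem 4.1). The whole proof is in Sections 4.1 and 4.2, and it uses only the standard facts of Section 2.

For equality, the $\mathbb Z_4$-cover and the idea of looking at involutions come from [BBM25, Section 4.2]. An earlier non-interpretable example, which as we recall is a cover of the same kind, is attributed to Hrushovski in [TH]. We claim no novelty for the cover. The simplification is to keep the underlying pure set in the structure and to test a single transposition. We then need neither the endomorphisms of the Johnson graph, nor the kernel of the cover, nor the normal subgroups of the symmetric group.

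For $(\mathbb Q;<)$ we keep one of their examples, the generic permutation, and replace the argument. The proof in [BBM25, Section 4.3] puts interpretations into a normal form, classifies the definable linear orders, and analyses their colourings. Another route is Walsberg's result that an o-minimal expansion of an ordered group cannot interpret a dense order with a dense and codense subset [Wal21, Corollary A.5]. That result rests on Ramakrishnan's lexicographic embedding theorem [Ram13].

Our proof is a direct count and needs no description of definable orders. As [BBM25] observes, taking the core cannot increase the number of types. We count types over finite sets that are *generated by the supposed interpretation*, so this is no obstacle. We know of no earlier use of this argument.

The rest of the paper is not needed for Theorem 4.1. Section 4.3 treats the other ordered examples of [BBM25]. Sections 3, 5 and 6 derive their principal preservation results, their theorem on Lachlan's class, and their summary theorem.

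## 2. Preliminaries

Structures are relational; see [Hod93] for background. The *gaps* of a finite set $C\subseteq\mathbb Q$ are the $|C|+1$ open intervals into which it cuts $\mathbb Q$.

### 2.1. Core companions

Homomorphisms preserve existential positive formulas. Hence homomorphisms between models of a model-complete core theory $S$ are elementary. Such an $S$ is the *core companion* of $T$ if each model of either theory has a homomorphism to a model of the other.

A countable $\omega$-categorical structure is a model-complete core exactly when each endomorphism agrees on each finite set with some automorphism. The model-complete core of a countable $\omega$-categorical structure is unique up to isomorphism [Bod07, BHM12]. A homogeneous structure with finite signature is $\omega$-categorical and has quantifier elimination, so it is model-complete.

### 2.2. Interpretations

A *$d$-dimensional interpretation* of $\mathfrak B$ in $\mathfrak A$ over a finite set $P\subseteq A$ is a partial surjection $I\colon A^d\to B$ under which equality and all relations of $\mathfrak B$ have $P$-definable preimages. We say that $\bar a$ *represents* $I(\bar a)$. We write $\mathrm I(\mathfrak A)$ for the class of structures interpretable in $\mathfrak A$ over $\emptyset$. All our non-interpretability results allow parameters.

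Let $\mathfrak A$ be $(\mathbb Q;=)$ or $(\mathbb Q;<)$. Structures interpretable in $\mathfrak A$ are $\omega$-categorical. We use two further facts freely.

- There are finitely many types of $d$-tuples over a finite set $P$, and they are determined by atomic formulas. Tuples of the same type are related by an automorphism fixing $P$ pointwise.
- If $I$ is an interpretation over $P$, then the automorphisms of $\mathfrak A$ fixing $P$ pointwise act on $\mathfrak B$ by automorphisms, through $\alpha\cdot I(\bar a):=I(\alpha\bar a)$.

## 3. Properties preserved by model-complete cores

This section is used only in Section 6. Its lemma is standard in positive model theory; compare [BBM25, Section 3].

**Lemma 3.1.** Let $S$ be the core companion of $T$, and let $f$ be a homomorphism from $\mathfrak B\models S$ to $\mathfrak A\models T$. For existential positive $\phi$, we have $\mathfrak B\models\phi(\bar b)$ if and only if $\mathfrak A\models\phi(f\bar b)$.

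*Proof.* The forward direction is clear. For the converse, take a homomorphism $g$ from $\mathfrak A$ to a model of $S$. Then $g$ preserves $\phi$, and $gf$ is elementary. ∎

**Corollary 3.2.** If $T$ is stable, NIP, simple, $\mathrm{NTP}_2$, $\mathrm{NSOP}_k$ for some $k\ge1$, or $\lambda$-stable, then its core companion $S$ has the same property.

*Proof.* A failure of one of the first five properties is witnessed by a formula $\phi$ and tuples in some $\mathfrak B\models S$. Each condition on these tuples prescribes either the truth value of an instance of $\phi$, or whether a finite conjunction of instances has a solution. Choose $\phi$ existential positive, and take $f$ as in Lemma 3.1. Each condition now prescribes the truth value of an existential positive formula, so the images under $f$ satisfy it too.

Likewise, $f$ sends elements with different types over $C\subseteq B$ to elements with different types over $f(C)$. Taking $\mathfrak B$ to realise all types over $C$ gives the claim for $\lambda$-stability. ∎

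Further properties are listed in [BBM25, Theorem 3.1]; we do not revisit them.

## 4. Properties not preserved by model-complete cores

**Theorem 4.1** ([BBM25]).

1. $\mathrm I(\mathbb Q;=)$ is not closed under taking model-complete cores.
2. $\mathrm I(\mathbb Q;<)$ is closed neither under taking model companions nor under taking model-complete cores.

By $\omega$-categoricity, the same statements follow for the corresponding classes of theories.

### 4.1. Structures interpretable in equality

**Definition 4.2.** Put $V:=\mathbb Q$. The structure $\mathfrak X$ has domain
$$V\cup\{(a,b,i): a,b\in V,\ a\ne b,\ i\in\mathbb Z_4\}$$
and three binary relations:

- $N$ is the disequality relation on $V$;
- $R$ links $(a,b,i)$ to $(a,b,i+1)$;
- $L$ links $(a,b,i)$ to its *label*, which is $a$ for even $i$ and $b$ for odd $i$.

Let $\mathfrak Y$ be the substructure obtained by deleting the triples with $a>b$.

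Thus, for each two-element set $p\subseteq V$, the structure $\mathfrak Y$ has one directed 4-cycle $Z_p$, labelled alternately by the two elements of $p$. The structure $\mathfrak X$ has two such cycles.

To interpret $\mathfrak X$ in $(\mathbb Q;=)$, name the five equality patterns of a triple $\bar t$ by $*,0,1,2,3$. For $a\neq b$, let $(a,b,\bar t)$ represent $a$ if $\bar t$ has pattern $*$, and $(a,b,i)$ if $\bar t$ has pattern $i$. Restricting to $a<b$ interprets $\mathfrak Y$ in $(\mathbb Q;<)$. In particular, both structures are $\omega$-categorical.

**Lemma 4.3.** $\mathfrak Y$ is the model-complete core of $\mathfrak X$.

*Proof.* Send $(a,b,i)$ to $(b,a,i+1)$ when $a>b$, and fix everything else. This is a homomorphism from $\mathfrak X$ onto its substructure $\mathfrak Y$, so the two are homomorphically equivalent.

Let $e$ be an endomorphism of $\mathfrak Y$. As it preserves $N$, it maps $V$ injectively into $V$. As it preserves $R$ and $L$, it maps each cycle $Z_p$ isomorphically onto $Z_{e(p)}$.

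Given a finite $F\subseteq V$, choose a permutation $\beta$ of $V$ that agrees with $e$ on $F$. Extend $\beta$ to each $Z_p$ by an isomorphism onto $Z_{\beta(p)}$ that acts as $\beta$ on labels, using $e$ itself when $p\subseteq F$. The result is an automorphism that agrees with $e$ on $F\cup\bigcup_{p\subseteq F}Z_p$. Every finite subset of $Y$ lies in a set of this form. ∎

**Lemma 4.4.** $\mathfrak Y$ is not interpretable in $(\mathbb Q;=)$.

*Proof.* Suppose that it has an interpretation over $P$. Since $V$ is infinite, two different points of $V$ have representatives of the same type over $P$. A finite product of transpositions fixing $P$ pointwise takes one representative to the other. So one of these transpositions induces an automorphism $\sigma$ of $\mathfrak Y$ that moves some $a\in V$.

As $\sigma^2=\mathrm{id}$, it swaps $a$ and $b:=\sigma(a)\in V$. It therefore maps the directed cycle $Z_{\{a,b\}}$ to itself and exchanges the labels. So it rotates this cycle by one or three steps. Both rotations have order four, contradicting $\sigma^2=\mathrm{id}$. ∎

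Lemmas 4.3 and 4.4 prove Theorem 4.1(1).

### 4.2. Structures interpretable in $(\mathbb Q;<)$

The *generic permutation* $\mathfrak G=(G;<_1,<_2)$ is the Fraïssé limit of the finite sets with two strict linear orders. Every countable set with two linear orders embeds into it. There are $(n+1)^2$ *positions* in which a new point can be inserted into the two orders on an $n$-element subset of $G$, and each position is realised in $\mathfrak G$.

Let $\mathfrak L$ be $\mathbb Q^2$ with two lexicographic orders, where $<_i$ compares the $i$-th coordinates first. Clearly $\mathfrak L\in\mathrm I(\mathbb Q;<)$.

**Lemma 4.5** ([BBM25]). $\mathfrak G$ is both the model companion and the model-complete core of $\mathfrak L$.

*Proof.* The structure $\mathfrak L$ embeds into $\mathfrak G$. Conversely, order embeddings $f_i\colon(G;<_i)\to(\mathbb Q;<)$ give an embedding $(f_1,f_2)$ of $\mathfrak G$ into $\mathfrak L$. Being homogeneous, $\mathfrak G$ is model-complete. Its endomorphisms preserve two strict linear orders and so are embeddings. By homogeneity they agree with automorphisms on finite sets. ∎

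**Lemma 4.6.** $\mathfrak G$ is not interpretable in $(\mathbb Q;<)$.

*Proof.* Suppose that it has a $d$-dimensional interpretation over a finite set $C_0$. Enlarge $C_0$ so that tuples from $C_0$ represent at least two points. Obtain $C_{k+1}$ from $C_k$ by adding $d$ rationals in every gap. Let $F_k\subseteq G$ be the set of points represented by tuples from $C_k$. The number of gaps is multiplied by $d+1$ at each step, so
$$|F_k|\le |C_k|^d\le (|C_0|+1)^d\,(d+1)^{dk}. \tag{1}$$

Any $d$-tuple of rationals can be moved into $C_{k+1}$ by an automorphism of $(\mathbb Q;<)$ fixing $C_k$ pointwise. Hence any point of $G$ can be moved into $F_{k+1}$ by an automorphism of $\mathfrak G$ fixing $F_k$ pointwise. So $F_{k+1}$ realises every position over $F_k$, and
$$|F_{k+1}|\ge(|F_k|+1)^2 .$$
This gives $|F_k|\ge 2^{2^k}$, which contradicts (1) for large $k$. ∎

Lemmas 4.5 and 4.6 complete the proof of Theorem 4.1.

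### 4.3. Further non-interpretability results

Three more structures are shown in [BBM25] to lie outside $\mathrm I(\mathbb Q;<)$. The next proposition covers all three. It also follows from [Wal21, Corollary A.5], but we prove it directly. An *interval* of $W$ means a set $(u,v)$ with $u\prec v$.

**Proposition 4.7.** Let $(W;\prec)$ be an infinite dense linear order and let $U\subseteq W$. If $(W;\prec,U)$ is interpretable in $(\mathbb Q;<)$ with parameters, then some interval is contained in $U$ or disjoint from $U$.

*Proof.* Fix a $d$-dimensional interpretation. Say that an interval *needs* $c\in\mathbb Q$ if $c$ occurs in every representative of each of its points. An interval needs at most $d$ rationals. Choose an interval $J$ that needs as many as possible; then no subinterval needs any others. Let $P$ be a finite set containing the parameters, the rationals needed by $J$, and the entries of a representative of each endpoint of $J$.

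*Step 1: a monotone map into $J$.* As $J$ is infinite, two tuples of the same type over $P$ represent different points of $J$. Let $x_1<\dots<x_k$ and $y_1<\dots<y_k$ be their entries outside $P$. For $i=k,\dots,1$ in turn, raise $x_i$ to $\max(x_i,y_i)$, and do the same with the $y_i$. This connects the two tuples by steps of the following kind: one number moves, at all its occurrences, within a gap $K$ of the set $P'$ formed by $P$ and the other entries.

Some step changes the represented point. For that step, let $b(x)$ be the point represented when the moving number is $x\in K$. All these tuples have the same type over $P$. So $b(K)\subseteq J$, and $b(K)$ is contained in $U$ or disjoint from $U$. All increasing pairs from $K$ have the same type over $P'$, so the non-constant map $b$ is strictly monotone. Reversing $\prec$ if necessary, assume that it is increasing.

*Step 2: its image is convex.* Let $w$ lie strictly between two values of $b$. The set $\{x\in K:b(x)\prec w\}$ is a proper non-empty initial segment of $K$. It is definable over $P'$ together with any representative of $w$. Since $K\cap P'=\emptyset$, its supremum $z(w)$ is an element of $K$ that occurs in every representative of $w$.

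Put $z:=z(w)$ and suppose that $w\ne b(z)$. Every $w'$ strictly between $w$ and $b(z)$ satisfies $b(x)\prec w'\prec b(y)$ whenever $x<z<y$ in $K$. Hence $z(w')=z$. The subinterval of $J$ between $w$ and $b(z)$ therefore needs $z\notin P$, contrary to the choice of $J$. So $w=b(z)$, and $b(K)$ contains an interval. ∎

The *dense local order* $S(2)$ is a countable dense subset $\mathbb S$ of the unit circle with no antipodal pairs. It has an edge $x\to y$ when the anticlockwise arc from $x$ to $y$ has length in $(0,\pi)$. Let $\operatorname{Betw}(x,y,z)$ mean that $x\to y\to z$ or $z\to y\to x$.

**Corollary 4.8.** None of the following is interpretable in $(\mathbb Q;<)$: the rational order with a partition into two dense sets, $S(2)$, and $(\mathbb S;\operatorname{Betw})$.

*Proof.* The first case is immediate from Proposition 4.7.

For $S(2)$ we use Cameron's correspondence [Cam81], as does [BBM25]. Fix $c\in\mathbb S$, and put $W:=\mathbb S\setminus\{c\}$ and $U:=\{x:c\to x\}$. Replacing the points of $W\setminus U$ by their antipodes arranges $W$ along a half-circle, with $U$ dense and codense. The resulting order is definable over $c$. It agrees with $\to$ inside $U$ and inside $W\setminus U$, and with the converse of $\to$ on mixed pairs. So Proposition 4.7 applies.

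Finally, fix $c\to c'$. Every point is reached from $c'$ by a directed walk of length three. Hence $x\to y$ if and only if, for some $u$ and $v$, any three consecutive terms of $c,c',u,v,x,y$ satisfy $\operatorname{Betw}$. So $(\mathbb S;\operatorname{Betw})$ defines $S(2)$ with parameters. ∎

## 5. Lachlan's class

*Lachlan's class* $\mathcal D$ consists of the $\omega$-stable first-order reducts of countable homogeneous structures with finite signature. Like [BBM25], we rely on the following consequence of the work of Lachlan and Macpherson.

**Fact 5.1** ([Lac87, Theorem 4.6], with [Mac91]). Every structure in $\mathcal D$ is interpretable in $(\mathbb Q;<)$.

A *trace definition* of $\mathfrak B$ in $\mathfrak A$ is an injection $t\colon B\to A^m$ such that each definable relation of $\mathfrak B$ is the preimage of a definable relation of $\mathfrak A$, with parameters allowed [Wal21]. The next theorem, proved in [BBM25, Section 5.1], confirms a conjecture of Walsberg. We keep their idea of swapping adjacent entries, but apply it to arbitrary representatives. No normal form or auxiliary structure is then needed.

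**Theorem 5.2.** Every $\mathfrak B\in\mathcal D$ is trace definable in $(\mathbb Q;=)$.

*Proof.* Interpret $\mathfrak B$ in $(\mathbb Q;<)$, and pick a representative $s(b)$ of each $b\in B$. Name the finitely many order types of representatives by distinct rationals. Let $t(b)$ be $s(b)$ followed by the name of its order type. It suffices to show that the truth of a parameter-free formula $\phi(b_1,\dots,b_n)$ depends only on the order types of the $s(b_i)$ and the equalities among all their entries.

Let $E$ be the set of these entries. Call a linear order on $E$ *admissible* if it agrees with $<$ within each $s(b_i)$. Embedding an admissible order into $\mathbb Q$ turns the $s(b_i)$ into representatives of a new $n$-tuple, and the truth value of $\phi$ on that tuple depends only on the order. Every $n$-tuple with the given order types and equalities arises in this way. So we must show that all admissible orders give the same value.

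One admissible order can be turned into any other by repeatedly swapping adjacent elements on which they disagree, and the intermediate orders are admissible. So consider two admissible orders that differ by a swap of adjacent elements $x$ and $y$. No $s(b_i)$ contains both. Embed $E\setminus\{x,y\}$ into $\mathbb Q$, and let $K$ be the gap where $x$ and $y$ belong.

Placing $x$ at $p\in K$ and $y$ at $q\in K$ gives an $n$-tuple that splits into a part $\bar u(p)$ and a part $\bar v(q)$. If the two orders gave different values, then $\phi(\bar u(p),\bar v(q))$ would take one value for all $p<q$ and the other for all $p>q$. This is the order property, which contradicts stability. ∎

## 6. Conclusion

Let $\mathrm{MI}(\mathfrak A)$ be the class of structures interdefinable with the model-complete core of a member of $\mathrm I(\mathfrak A)$. Let $\mathcal E$ be the class of NIP first-order reducts of binary finitely bounded homogeneous Ramsey structures. The summary theorem of [BBM25] needs one more published result, which is also used there.

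**Fact 6.1** ([MP21]). Let $\mathfrak H$ be a finitely bounded homogeneous Ramsey structure. The model-complete core of any first-order reduct of $\mathfrak H$ is a first-order reduct of a finitely bounded homogeneous Ramsey substructure of $\mathfrak H$.

**Theorem 6.2** ([BBM25, Theorem 6.1]).
$$\mathrm I(\mathbb Q;=)\subsetneq\mathrm{MI}(\mathbb Q;=)\subseteq\mathcal D\subsetneq\mathrm I(\mathbb Q;<)\subsetneq\mathrm{MI}(\mathbb Q;<)\subseteq\mathcal E .$$

*Proof.* Expanding a structure by all definable relations makes it a model-complete core. This gives the first and fourth inclusions, and Theorem 4.1 makes them strict. The third is Fact 5.1, and it is strict because $(\mathbb Q;<)$ is unstable.

Let $I$ be a $d$-dimensional interpretation of $\mathfrak B$ in $(\mathbb Q;<)$ over $\emptyset$, and let $\mathfrak C$ be the model-complete core of $\mathfrak B$. Let $\mathfrak H$ be $\mathbb Q^d$ with the binary relations $x_i<y_j$ and $x_i=y_j$. It satisfies the hypotheses of Fact 6.1:

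- It is homogeneous, since a finite partial isomorphism induces an order isomorphism on entries.
- It is finitely bounded, since each axiom for a total preorder on entries involves at most three tuples.
- It is Ramsey by [KPT05], since its automorphism group is topologically isomorphic to that of $(\mathbb Q;<)$.

The $I$-preimages of the relations of $\mathfrak B$ form a first-order reduct of $\mathfrak H$. This reduct is homomorphically equivalent to $\mathfrak B$, through any total extension of $I$ and any section of $I$. By Fact 6.1, $\mathfrak C$ is a first-order reduct of a binary finitely bounded homogeneous Ramsey structure.

Interpretations preserve NIP and $\omega$-stability. So $\mathfrak B$ is NIP, and Corollary 3.2 gives $\mathfrak C\in\mathcal E$. If moreover $\mathfrak B\in\mathrm I(\mathbb Q;=)$, then $\mathfrak B$ is $\omega$-stable, and the same corollary gives $\mathfrak C\in\mathcal D$. ∎

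Our arguments do not decide whether the second and last inclusions are equalities, as conjectured and asked, respectively, in [BBM25].

## References

[BB21] M. Bodirsky and B. Bodor. Permutation groups with small orbit growth. *J. Group Theory*, 2021.

[BBM25] M. Bodirsky, B. Bodor and P. Marimon. Taking model-complete cores. arXiv:2512.21278.

[BHM12] M. Bodirsky, M. Hils and B. Martin. On the scope of the universal-algebraic approach to constraint satisfaction. *Log. Methods Comput. Sci.* 8(3), 2012.

[Bod07] M. Bodirsky. Cores of countably categorical structures. *Log. Methods Comput. Sci.* 3(1), 2007.

[Cam81] P. J. Cameron. Orbits of permutation groups on unordered sets, II. *J. London Math. Soc.* (2) 23:249–264, 1981.

[Hod93] W. Hodges. *Model Theory*. Cambridge University Press, 1993.

[KPT05] A. Kechris, V. Pestov and S. Todorčević. Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups. *Geom. Funct. Anal.* 15:106–189, 2005.

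[Lac87] A. H. Lachlan. Structures coordinatized by indiscernible sets. *Ann. Pure Appl. Logic* 34:245–273, 1987.

[Mac91] D. Macpherson. Interpreting groups in $\omega$-categorical structures. *J. Symb. Log.* 56:1317–1324, 1991.

[MP21] A. Mottet and M. Pinsker. Cores over Ramsey structures. *J. Symb. Log.* 86:352–361, 2021.

[Ram13] J. Ramakrishnan. Definable linear orders definably embed into lexicographic orders in o-minimal structures. *Proc. Amer. Math. Soc.* 141:1809–1819, 2013.

[TH] S. Toruńczyk and J. E. Hanson. $\omega$-categorical, $\omega$-stable structure with trivial geometry not definable in the pure set. MathOverflow, question 231791.

[Wal21] E. Walsberg. Notes on trace equivalence. arXiv:2101.12194.
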